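\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Op}{O_{\mathrm P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The sparsity threshold for varimax asymptotics in network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Cape gave a central limit theorem for varimax-rotated spectral embeddings of blockmodel graphs with $n$ nodes and expected degrees of order $n\rho\gg\log^{20}n$. We determine how sparse the graph can be. For undirected and directed graphs with bounded latent vectors and an identifiable varimax rotation, the threshold is $\sigma n\rho=(2\log n/\log\log n)^{1/2}$, where $\sigma n\rho$ is the weakest signal singular value. Above it the rows of the embedding are asymptotically normal, and below it they are inconsistent. Along every sequence with $n\rho\to\infty$, critical sequences included, the central limit theorem holds if and only if the embedding is consistent. A data-driven trimming step makes it hold whenever $n\rho\to\infty$. We also find the exact order of the uniform row-wise error, and a covariance term that is missing from the earlier theorem for dense graphs.
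\end{abstract}

\section{Introduction}

\subsection{Background}

A spectral embedding describes each node of a network by a short vector, in a basis that has no meaning of its own. The varimax criterion of Kaiser (1958) selects a basis. Rohe \& Zeng (2023) proved that the selected coordinates estimate the latent factors in a class of models that includes stochastic blockmodels. Cape (2024) then derived Gaussian limits for individual rows in undirected, directed and degree-corrected blockmodels. Those theorems assume $n\rho=\omega(\log^c n)$ for a large constant $c$, with $c=20$ stated to suffice. Here $\rho$ is the sparsity factor.

More is known before the rotation is applied. Following Athreya et al.\ (2016) and Cape et al.\ (2019), Xie (2024) proved row-wise normality of eigenvectors, up to an unknown orthogonal matrix, for $n\rho=\Omega(\log n)$. This is the weakest sparsity condition that we know of for such a theorem. Uniform bounds for unrotated eigenvectors appear in Abbe et al.\ (2020) and Lei (2019). Recent work on rotations by Bing et al.\ (2023) and Cui et al.\ (2026) concerns modified procedures in other factor models.

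Eigenvalues are understood in sparser graphs. Krivelevich \& Sudakov (2003) showed that the largest eigenvalue of an Erd\H{o}s--R\'enyi graph is asymptotically the larger of the mean degree and the square root of the maximum degree. Benaych-Georges et al.\ (2019) identified $(\log n/\log\log n)^{1/2}$ as the order of degree at which the signal eigenvalues of a blockmodel separate from those created by high-degree nodes. Alt et al.\ (2021) studied eigenvectors that concentrate near such nodes. An eigenvalue gap does not by itself control varimax. The criterion is a fourth moment, so one entry of size $n^{-1/4}$ in a unit eigenvector changes it at leading order.

\subsection{Contributions of this paper}

Theorem~\ref{thm:main} locates the threshold for the varimax central limit theorem, including its constant. It also shows that the limit theorem needs no sparsity hypothesis beyond $n\rho\to\infty$ and consistency of the estimator. Theorem~\ref{thm:trim} covers the whole range $n\rho\to\infty$ after nodes of unusually large degree are removed, a device due to Feige \& Ofek (2005). Theorem~\ref{thm:unif} gives matching upper and lower bounds for the uniform error. All three hold for a class of latent distributions that contains the three models of Cape (2024).

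\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean or operator norm, $s_j(\cdot)$ for the $j$th largest singular value, and $F_i$ for the $i$th row of a matrix $F$, as a column vector. The orthogonal and signed permutation matrices of order $k$ form the groups $\mathcal O(k)$ and $\mathcal P(k)$. An event holds with high probability if its probability tends to one.

Fix $k\ge2$ and an invertible $B\in\R^{k\times k}$. Let $(Z_i,Y_i)$, $i\le n$, be independent copies of a fixed bounded random pair in $\R^k\times\R^k$ with
\[
\Ex(Z_1Z_1^\T)=\Ex(Y_1Y_1^\T)=I_k .
\]
Assume that $z^\T By\in[0,1]$ for all $z$ in the support of $Z_1$ and $y$ in that of $Y_1$. Given the latent vectors, $A\in\{0,1\}^{n\times n}$ has mean $P=\rho ZBY^\T$, where $\rho=\rho_n\in(0,1]$. In the \emph{directed} model its entries are independent. In the \emph{undirected} model $Y=Z$, the matrices $A$ and $B$ are symmetric, and the entries on and above the diagonal are independent. Put
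\[
E=A-P,\qquad d=n\rho,\qquad \sigma=s_k(B),\qquad \gamma_n=(2\log n/\log\log n)^{1/2},
\]
and let $\Delta$ be the largest row or column sum of $A$.

For a matrix $U$ with orthonormal columns, a varimax rotation is a maximizer of $\sum_{i,a}(UR)_{ia}^4$ over $R\in\mathcal O(k)$. The population criterion is $\phi(R)=\Ex\sum_a(RZ_1)_a^4$. Invertible linear changes of the latent vectors can be absorbed into $B$. So for latent distributions of full rank it costs nothing to normalize the second moments, or to assume that $I_k$ maximizes $\phi$. We require the maximum to be identifiable.

\begin{condition}\label{cond}
The maximizers of $\phi$ on $\mathcal O(k)$ are exactly the elements of $\mathcal P(k)$, and the Hessian of $\phi$ on $\mathcal O(k)$ is negative definite at $I_k$. The same holds with $Y_1$ in place of $Z_1$.
\end{condition}

Section~\ref{sec:ex} shows that blockmodels of full rank always satisfy this condition.

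Define the skew-symmetric matrix $g(z)$ by $g(z)_{ab}=z_az_b^3-z_a^3z_b$. For $F\in\R^{k\times k}$ let $\mathcal L(F)$ be the derivative of $\Ex g\{(I_k+tF)Z_1\}$ at $t=0$. For skew-symmetric $\Omega$, the derivative of $\phi(e^{t\Omega}R)$ at $t=0$ is $-2\operatorname{tr}\{\Omega^\T\Ex g(RZ_1)\}$. Condition~\ref{cond} therefore implies that $\Ex g(Z_1)=0$ and that $\mathcal L$ is invertible on skew-symmetric matrices. Hence the linear equations
\begin{equation}\label{eq:psi}
\psi(z)+\psi(z)^\T=I_k-zz^\T,\qquad \mathcal L\{\psi(z)\}=-g(z)
\end{equation}
have a unique solution $\psi(z)\in\R^{k\times k}$, and $\Ex\psi(Z_1)=0$. This is the influence function of whitening followed by varimax.

\section{Main results}

\subsection{Setup}

Throughout, Condition~\ref{cond} holds, $d\to\infty$ and $\rho\to\rho_\infty\in[0,1]$. We study two procedures. The first is that of Cape (2024), a special case of the one in Rohe \& Zeng (2023).

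\medskip\noindent
\underline{Algorithm 1.} Compute the top $k$ left and right singular vectors $\wh U,\wh V$ of $A$. In the undirected model, let $\wh U=\wh V$ hold eigenvectors for the $k$ eigenvalues of largest modulus. Compute varimax rotations $R_{\wh U},R_{\wh V}$, and return $\wh Z=n^{1/2}\wh UR_{\wh U}$ and $\wh Y=n^{1/2}\wh VR_{\wh V}$.

\medskip\noindent
\underline{Algorithm 2.} Let $\bar D=n^{-1}\sum_{i,j}A_{ij}$. Set to zero every row and column whose sum in $A$ exceeds $\bar D\log\bar D$, and apply Algorithm~1 to the result.

\medskip
Ties are broken after a uniformly random relabelling of the nodes, so that the output is exchangeable. Let $\Pi_Z\in\mathcal P(k)$ minimize $\sum_i\|\Pi\wh Z_i-Z_i\|^2$, and define $\Pi_Y$ likewise. Statements about $\wh Z$ transfer to $\wh Y$ by transposing $A$.

Two conclusions are of interest. The first is the expansion
\begin{equation}\label{eq:exp}
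\Pi_Z\wh Z_i-Z_i=\frac1dB^{-\T}\sum_{j=1}^nE_{ij}Y_j+\frac1n\sum_{j=1}^n\psi(Z_j)Z_i+r_i,
\qquad \frac1n\sum_{i=1}^n\|r_i\|^2=\Op(d^{-2}).
\end{equation}
The second is that, for each fixed $i$,
\begin{equation}\label{eq:clt}
\bigl(Z_i,\ d^{1/2}(\Pi_Z\wh Z_i-Z_i)\bigr)\longrightarrow\bigl(Z_1,\ \Sigma(Z_1)^{1/2}\xi\bigr)
\end{equation}
in distribution, where $\xi\sim N(0,I_k)$ is independent of $Z_1$ and
\begin{equation}\label{eq:cov}
\Sigma(z)=B^{-\T}\,\Ex\{z^\T BY_1(1-\rho_\infty z^\T BY_1)Y_1Y_1^\T\}\,B^{-1}
+\rho_\infty\Ex\{\psi(Z_1)zz^\T\psi(Z_1)^\T\}.
\end{equation}
In a blockmodel, \eqref{eq:clt} gives a Gaussian limit conditionally on the block of node $i$. In general it gives a Gaussian mixture.

\subsection{The sparsity threshold}

\begin{theorem}\label{thm:main}
For Algorithm~1, in either model, the following are equivalent.
\begin{enumerate}
\item[(i)] There are orthogonal matrices $W_n$, possibly random, such that $W_n\wh Z_i-Z_i\to0$ in probability for $i=1,2$.
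\item[(ii)] The central limit theorem \eqref{eq:clt} holds.
\item[(iii)] The expansion \eqref{eq:exp} holds.
\end{enumerate}
All three hold if $\sigma n\rho-\Delta^{1/2}\to+\infty$ in probability. All three fail if $\sigma n\rho-\Delta^{1/2}\to-\infty$ in probability, and then $s_k(n^{-1}\wh Z^\T Z)\to0$ in probability. In particular, for any fixed $\epsilon\in(0,1)$, they hold if $\sigma n\rho\ge(1+\epsilon)\gamma_n$ and fail if $\sigma n\rho\le(1-\epsilon)\gamma_n$.
\end{theorem}

Below the threshold, some combination of the latent factors is thus asymptotically orthogonal to the whole embedding, and no choice of rotation can recover it.

\subsection{Trimmed adjacency matrices}

\begin{theorem}\label{thm:trim}
For Algorithm~2, in either model, \eqref{eq:exp} and \eqref{eq:clt} hold whenever $n\rho\to\infty$.
\end{theorem}

Divergence of $n\rho$ cannot be dropped. Given the latent vectors, row $i$ of $A$ is zero with probability at least $(1-\rho)^n$, and then every left singular vector with non-zero singular value vanishes at $i$.

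\subsection{Uniform row-wise error}

\begin{theorem}\label{thm:unif}
Assume $\pr(0<Z_1^\T BY_2<1)>0$. For Algorithm~1, let $\delta_n$ be the largest of the errors $\|\Pi_Z\wh Z_i-Z_i\|$ and $\|\Pi_Y\wh Y_i-Y_i\|$ over $i\le n$. There are constants $c,C>0$ such that, with high probability,
\[
\delta_n\ge c\min\{1,(\log n/d)^{1/2}\},
\]
and, if $d/\log n\to\infty$, also $\delta_n\le C(\log n/d)^{1/2}$. Hence $\delta_n\to0$ in probability if and only if $n\rho/\log n\to\infty$.
\end{theorem}

\subsection{Coda to main results}

Theorem~\ref{thm:unif} replaces the blockmodel rate of Rohe \& Zeng (2023), roughly $d^{-1/4}$ up to logarithms, by the true order. It also shows that when $d=O(\log n)$, Theorem~\ref{thm:main} cannot be reached through uniform consistency, which is the route taken by Cape (2024).

Our proof bounds the eighth moment of the entries of the eigenvectors. That bound shows that edge noise moves the varimax rotation by only $\Op(1/d)$, and exchangeability then turns a mean-square expansion into one for a fixed row. The eighth moment is bounded when the signal singular values exceed, by at least $d^{-5}$, the eigenvalues generated near high-degree nodes. For a consistent estimator a smaller margin is unlikely, because one additional edge would then reverse the order. The proofs are in the Supplementary Material.

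\section{Examples}\label{sec:ex}

\subsection{Stochastic blockmodels}

Let node $i$ belong to block $\ell_i$, with block probabilities $\pi_\ell>0$, and have an independent degree parameter $\theta_i\in(0,1]$. Let the edge probabilities be $\rho\theta_i\theta_j(B_0)_{\ell_i\ell_j}$, with $B_0\in[0,1]^{k\times k}$ symmetric and invertible. With $\eta_\ell=\pi_\ell\Ex(\theta_1^2)$, this is the undirected model for
\[
Z_i=\theta_i\eta_{\ell_i}^{-1/2}e_{\ell_i},\qquad B=\diag(\eta)^{1/2}B_0\diag(\eta)^{1/2}.
\]
These $Z_i$ are the scaled membership vectors of Cape (2024). Directed blockmodels are treated in the same way on each side.

Put $\kappa_\ell=\Ex(Z_{1\ell}^4)>0$. Then $\phi(R)=\sum_\ell\kappa_\ell\sum_aR_{a\ell}^4\le\sum_\ell\kappa_\ell$, with equality exactly on $\mathcal P(k)$. For skew-symmetric $\Omega$ we have $\phi(e^\Omega)=\phi(I_k)-2\sum_{a,\ell}\kappa_\ell\Omega_{a\ell}^2+O(\|\Omega\|^3)$. So Condition~\ref{cond} holds. Since $g$ vanishes on the coordinate axes, \eqref{eq:psi} gives $\psi(Z_1)=(I_k-Z_1Z_1^\T)/2$. For $z$ on the $\ell$th axis, the second term of \eqref{eq:cov} is therefore $\rho_\infty(\kappa_\ell-1)zz^\T/4$.

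For two equally likely blocks with $\theta_i=1$, within-block probability $\rho a$ and between-block probability $\rho b$, the threshold is $n\rho|a-b|=(8\log n/\log\log n)^{1/2}$.

\subsection{Asymptotic covariance in dense graphs}

Let $\theta_i=1$, $D_\pi=\diag(\pi)$ and $v_{\ell m}=(B_0)_{\ell m}\{1-\rho_\infty(B_0)_{\ell m}\}$. The covariance in block $\ell$ is
\[
D_\pi^{-1/2}B_0^{-1}\diag\Bigl(\frac{v_{\ell1}}{\pi_1},\dots,\frac{v_{\ell k}}{\pi_k}\Bigr)B_0^{-1}D_\pi^{-1/2}
+\rho_\infty\frac{1-\pi_\ell}{4\pi_\ell^2}e_\ell e_\ell^\T .
\]
The first term is the covariance in Theorem~1 of Cape (2024), so the results agree when $\rho\to0$. When $\rho=1$ the second term must be added, and likewise in Theorems~2 and~3 of that paper. Its origin is visible without noise. Applied to $P$, Algorithm~1 returns $\wh\pi_\ell^{-1/2}e_\ell$, where $\wh\pi_\ell$ is the empirical block proportion, and this fluctuates on the scale $n^{-1/2}$.

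In the four-block example of Cape (2024), where $\pi_\ell=1/4$, the first variance in block~1 becomes $17.7$ in place of $14.7$. The extra fluctuation is shared by all nodes in a block. It cancels from covariances computed within one graph, which is how they are computed in that example.

\section{Extensions}

The model of Section~\ref{sec:prelim} covers several settings left open by Cape (2024). The vectors $Z_i$ and $Y_i$ may depend on each other arbitrarily. Subject to Condition~\ref{cond}, the theorems apply to generalized random dot product graphs (Rubin-Delanchy et al., 2022), including mixed membership models. They also apply to blockmodels with a singular connectivity matrix, with $k$ equal to its rank. In these cases the target is the population varimax basis, which need not be a sparse one (Cui et al., 2026).

For $k=2$ the condition is explicit. If $\zeta=Z_{11}+\mathrm iZ_{12}$ and $R_\alpha$ is rotation through $\alpha$, then $4\phi(R_\alpha)=3\Ex|\zeta|^4+\operatorname{Re}(e^{4\mathrm i\alpha}\Ex\zeta^4)$. The requirement on $Z_1$ thus holds in a suitable basis exactly when $\Ex\zeta^4\ne0$. Otherwise the population criterion is constant.

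\section{Discussion}

Three levels of sparsity matter for varimax embeddings. Uniform consistency needs $n\rho\gg\log n$. Normality at a fixed node holds down to $n\rho\sim\gamma_n/\sigma$. After trimming, it needs only $n\rho\to\infty$.

When $\sigma n\rho-\Delta^{1/2}$ stays bounded, Theorem~\ref{thm:main} shows that normality and consistency are equivalent, but it gives no formula in the model parameters that decides whether they hold. We have kept the rank fixed and the latent vectors bounded, and we analyse a global maximizer of the criterion. Growing rank, heavy-tailed degrees and row-normalized varimax are not treated.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abbe, E., Fan, J., Wang, K. \& Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48.

Alt, J., Ducatez, R. \& Knowles, A. (2021). Delocalization transition for critical Erd\H{o}s--R\'enyi graphs. \emph{Commun. Math. Phys.} 388.

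Athreya, A., Priebe, C. E., Tang, M., Lyzinski, V., Marchette, D. J. \& Sussman, D. L. (2016). A limit theorem for scaled eigenvectors of random dot product graphs. \emph{Sankhy\=a A} 78.

Benaych-Georges, F., Bordenave, C. \& Knowles, A. (2019). Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. \emph{Ann. Prob.} 47.

Bing, X., He, X., Jin, D. \& Zhang, Y. (2023). Optimal vintage factor analysis with deflation varimax. arXiv:2310.10545.

Cape, J. (2024). On varimax asymptotics in network models and spectral methods for dimensionality reduction. \emph{Biometrika} 111. arXiv:2403.05461.

Cape, J., Tang, M. \& Priebe, C. E. (2019). Signal-plus-noise matrix models: eigenvector deviations and fluctuations. \emph{Biometrika} 106.

Cui, C., Chen, Y., Ouyang, J. \& Xu, G. (2026). Beyond vintage rotation: bias-free sparse representation learning with oracle inference. arXiv:2602.22590.

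Feige, U. \& Ofek, E. (2005). Spectral techniques applied to sparse random graphs. \emph{Random Struct. Algor.} 27.

Kaiser, H. F. (1958). The varimax criterion for analytic rotation in factor analysis. \emph{Psychometrika} 23.

Krivelevich, M. \& Sudakov, B. (2003). The largest eigenvalue of sparse random graphs. \emph{Combin. Prob. Comp.} 12.

Le, C. M., Levina, E. \& Vershynin, R. (2017). Concentration and regularization of random graphs. \emph{Random Struct. Algor.} 51.

Ledoux, M. \& Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Lei, L. (2019). Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

Rohe, K. \& Zeng, M. (2023). Vintage factor analysis with varimax performs statistical inference. \emph{J. R. Statist. Soc. B} 85.

Rubin-Delanchy, P., Cape, J., Tang, M. \& Priebe, C. E. (2022). A statistical interpretation of spectral embedding: the generalised random dot product graph. \emph{J. R. Statist. Soc. B} 84.

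Xie, F. (2024). Entrywise limit theorems for eigenvectors of signal-plus-noise matrix models with weak signals. \emph{Bernoulli} 30. arXiv:2106.09840.
\par\endgroup

\section{Supplementary Material}

\subsection{Notation and degree estimates}

Constants $c,C>0$ do not depend on $n$, which is always large. Let $\bar Z=Z(n^{-1}Z^\T Z)^{-1/2}$, define $\bar Y$ likewise, and write $P=\rho\bar Z\bar B\bar Y^\T$. Then $\bar B=B+\Op(n^{-1/2})$. Estimates about the graph are made conditionally on the latent vectors. They are uniform on the high-probability event that $n^{-1}Z^\T Z$ and $n^{-1}Y^\T Y$ are within $n^{-1/3}$ of $I_k$.

In the undirected model put $(N,K,X,M)=(n,k,\bar Z,\bar B)$. In the directed model put $(N,K,X)=(2n,2k,\diag(\bar Z,\bar Y))$, replace $A$ by its dilation $\left(\begin{smallmatrix}0&A\\A^\T&0\end{smallmatrix}\right)$, do the same for $P$ and $E$, and let $M$ be the dilation of $\bar B$. A singular pair $(u,v)$ gives the two eigenvectors $(u,\pm v)/\surd2$ of the dilation. In both cases $A$ is now the adjacency matrix of an undirected graph on $N$ vertices with independent edges, and
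\[
P=\rho XMX^\T,\quad X^\T X=nI_K,\quad \|X_i\|\le C,\quad \|M\|\le C,\quad s_K(M)=\sigma+O(n^{-1/3}).
\]
Since $0\le P_{ij}\le\rho$,
\begin{equation}\label{eq:deg}
cd\|X_i\|^2\le\rho^{-1}\sum_jP_{ij}^2\le\sum_jP_{ij}\le d .
\end{equation}
Leading eigenvalues are those of largest modulus. Write $\|F\|_{(p)}=(n^{-1}\sum_i\|F_i\|^p)^{1/p}$ and $\|F\|_{(\infty)}=\max_i\|F_i\|$. For $Q=n^{-1}XX^\T$,
\begin{equation}\label{eq:PQ}
\|QF\|_{(\infty)}\le C\|F\|_{(2)},\qquad \|PF\|_{(\infty)}\le Cd\|F\|_{(2)} .
\end{equation}

Let $D_i=\sum_jA_{ij}$. A \emph{hub} is a vertex with $D_i>10d$, and $H$ is the set of hubs. Let $A^\circ$ be $A$ with the rows and columns of the hubs set to zero, and put $S=A-A^\circ$ and $s^\circ=s_K(A^\circ)$. We use the Chernoff bound in this form: a sum of independent Bernoulli variables with mean at most $m$ reaches $t\ge m$ with probability at most $(em/t)^t$.

\begin{lemma}\label{lem:deg}
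Each of the following conclusions holds with high probability.
\begin{enumerate}
\item[(a)] $|H|\le ne^{-d}$, $\Delta\le10\max(d,\log n)$, and $\|Sx\|_{(4)}\le e^{-d}\|x\|_{(8)}$ for all $x\in\R^N$.
\item[(b)] If the event $\mathcal E_i$ depends only on row $i$ of $A$, and $\sum_i\pr(\mathcal E_i)\to\infty$, then some $\mathcal E_i$ occurs.
\item[(c)] For a constant $c_0>0$, if $t\in[d,\log^3n]$ is an integer with $n(c_0d/t)^t\to\infty$, then $\Delta\ge t$.
\item[(d)] Fix $\epsilon\in(0,1)$. If $\sigma d\ge(1+\epsilon)\gamma_n$, then $\Delta\le\sigma^2d^2/(1+\epsilon)$. If $\sigma d\le(1-\epsilon)\gamma_n$, then $\Delta\ge(1+\epsilon)\sigma^2d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\ge10d$ we have $\pr(D_i\ge t)\le e^{-t}$, which gives the first two claims. Let $h_i=\sum_jS_{ij}$. H\"older's inequality and two applications of the Cauchy--Schwarz inequality give
\[
\sum_i(Sx)_i^4\le\sum_{i,j}S_{ij}h_i^3x_j^4\le\Bigl(\sum_jx_j^8\Bigr)^{1/2}\Bigl(\sum_{i,j}S_{ij}h_jh_i^6\Bigr)^{1/2}.
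\]
As $7h_jh_i^6\le h_j^7+6h_i^7$, the last sum is at most $\sum_ih_i^8$. Every edge of $S$ meets a hub, so $\sum_{i\notin H}h_i^8\le(10d)^7\sum_{i\in H}D_i$. Thus $\sum_ih_i^8\le2\sum_{i\in H}D_i^8$, which has mean at most $Cne^{-9d}$. Apply Markov's inequality.

(b) Expand each indicator in the orthogonal basis of products of centred edge variables. A non-constant product appears in at most two of the expansions, since an edge belongs to at most two rows. The number of events that occur therefore has variance at most twice its mean. Apply Chebyshev's inequality.

(c) At least $cn$ vertices have $\|X_i\|^2\ge1/2$, and so have expected degree at least $cd$ by \eqref{eq:deg}. For such an $i$, choose $t$ disjoint sets of vertices, each with $\sum_jP_{ij}\ge cd/(2t)$. This is possible because $\rho=o(d/t)$. With probability at least $(c_0d/t)^t$, every set contains a neighbour of $i$. Apply (b).

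(d) If $t=a\sigma^2d^2+O(1)$, then $t\log\{t/(Cd)\}=\{a+o(1)\}\sigma^2d^2\log d$ for fixed $a,C>0$. The increasing function $\sigma^2d^2\log d$ equals $\{b^2+o(1)\}\log n$ at $\sigma d=b\gamma_n$. The Chernoff and union bounds now give the first claim, and (c) gives the second.
\end{proof}

\subsection{Asymptotic normality from a moment bound}

We use Theorem~2.1 of Le et al.\ (2017). Consider a graph on $N$ vertices with independent edges, and let $d_0=N\max P_{ij}$. With probability at least $1-N^{-1}$, every matrix $A'$ obtained by reducing the weights of edges incident to a set of at most $10N/d_0$ vertices satisfies $\|A'-P\|\le C(d_0^{1/2}+d_1^{1/2})$, where $d_1$ is the maximum degree of $A'$. Loops change this norm by at most one.

\begin{lemma}\label{lem:trim}
Let $\wt A$ be $A$ with the rows and columns of all vertices of degree above $\tau$ set to zero, where $\tau\in[10d,2d\log d]$ may be random. With high probability,
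\[
\|(\wt A-P)x\|_{(p)}\le C\tau^{1-1/p}\|x\|_{(p)}\qquad(x\in\R^N,\ p\ge2).
\]
Moreover $s_K(\wt A)\ge\sigma d/2$, $s_{K+1}(\wt A)\le C\tau^{1/2}$, and the $K$ leading eigenvectors satisfy $\|x\|_{(8)}\le C\|x\|_{(2)}$.
\end{lemma}

\begin{proof}
For $p=2$ use the quoted theorem and Lemma~\ref{lem:deg}(a). For $p=\infty$ bound the row sums. The Riesz--Thorin theorem gives the other $p$, and Weyl's inequality gives the singular value bounds. For a leading eigenpair, \eqref{eq:PQ} yields $|\lambda|\|x\|_{(8)}\le Cd\|x\|_{(2)}+C\tau^{7/8}\|x\|_{(8)}$, and $\tau^{7/8}=o(d)$.
\end{proof}

The linear term in the next result is the one used by Cape et al.\ (2019) and Abbe et al.\ (2020).

\begin{proposition}\label{prop:lin}
Let $\wt A$ be symmetric with $A^\circ\le\wt A\le A$ entrywise. Suppose that $\wt A\wh X=\wh X\Lambda$, with $\Lambda$ diagonal and $\wh X^\T\wh X=nI_K$, and that with high probability $\|\Lambda^{-1}\|\le C/d$ and $\|\wh X\|_{(8)}\le C$. Let $W$ be the orthogonal polar factor of $G=n^{-1}X^\T\wh X$. Then $W\Lambda W^\T=dM+\Op(1)$ and
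\[
\|\wh XW^\T-X\|_{(4)}=\Op(d^{-1/2}),\qquad \|\wh XW^\T-X-d^{-1}EXM^{-1}\|_{(2)}=\Op(d^{-1}).
\]
\end{proposition}

\begin{proof}
Put $E^\circ=A^\circ-P=E-S$, $F=\wh X-XG$ and $J=(\wt A-A^\circ)\wh X$. Lemma~\ref{lem:deg}(a), applied to absolute values, gives $\|J\|_{(4)}+\|SX\|_{(4)}=\Op(e^{-d})$. The entries of $EX$ have fourth moments $O(d^2)$, and those of $n^{-1}X^\T EX$ have second moments $O(1)$. So $\|EX\|_{(4)}=\Op(d^{1/2})$ and $\|QEX\|_{(2)}=\Op(1)$. The eigenvalue equation splits as
\begin{equation}\label{eq:split}
F\Lambda=(I-Q)V,\qquad G\Lambda=dMG+n^{-1}X^\T V,\qquad V=E^\circ XG+E^\circ F+J .
\end{equation}
Since $\|G\|\le1$, Lemma~\ref{lem:trim} and \eqref{eq:PQ} give $\|F\|_{(4)}\le\Op(d^{-1/2})+Cd^{-1/4}\|F\|_{(4)}$. Hence $\|F\|_{(4)}=\Op(d^{-1/2})$, and then $\|V-EXG\|_{(2)}=\Op(1)$.

Next, $G^\T G=I-n^{-1}F^\T F$, so $G=W+\Op(d^{-1})$. The second equation in \eqref{eq:split} becomes $G\Lambda=dMG+\Op(1)$. This proves the claim about $\Lambda$ and gives $G\Lambda^{-1}=d^{-1}M^{-1}G+\Op(d^{-2})$. The first equation now gives $\|F-d^{-1}EXM^{-1}G\|_{(2)}=\Op(d^{-1})$. Replacing $G$ by $W$ finishes the proof.
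\end{proof}

By Lemma~\ref{lem:trim}, the proposition applies to $A^\circ$. In particular,
\begin{equation}\label{eq:s0}
s^\circ=\sigma d+\Op(1)\qquad\text{if }d\le\log n .
\end{equation}

\begin{proposition}\label{prop:vmx}
If the $K$ eigenvectors computed by either algorithm, multiplied by $n^{1/2}$, satisfy the hypotheses of Proposition~\ref{prop:lin}, then \eqref{eq:exp} holds. Also, \eqref{eq:exp} implies \eqref{eq:clt}.
\end{proposition}

\begin{proof}
In this proof $E$ is the original $n\times n$ noise matrix. The product $\wh XW^\T$ does not change under an orthogonal change of basis in $\wh X$. In the directed model we may thus use the basis $n^{1/2}\diag(\wh U,\wh V)$, for which $W$ is block diagonal. In both models we obtain $\check Z=n^{1/2}\wh UW_1^\T$, with $W_1$ orthogonal, such that $y=\check Z-\bar Z$ satisfies
\begin{equation}\label{eq:y}
\|y\|_{(4)}=\Op(d^{-1/2}),\qquad \|y-d^{-1}EYB^{-1}\|_{(2)}=\Op(d^{-1}).
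\end{equation}
Here replacing $\bar Y\bar B^{-1}$ by $YB^{-1}$ costs $\Op\{(nd)^{-1/2}\}$, and $d\le n$.

Let $\check m$ and $\bar m$ be the empirical fourth moment tensors of the rows of $\check Z$ and $\bar Z$. For a monomial $f$ of degree four,
\[
|f(\check Z_i)-f(\bar Z_i)-\nabla f(\bar Z_i)^\T y_i|\le C(\|y_i\|^2+\|y_i\|^4).
\]
By \eqref{eq:y}, the right side averages to $\Op(d^{-1})$. The linear term averages to $(nd)^{-1}\sum_{i,j}b_{ij}E_{ij}+\Op(d^{-1})$, where the $b_{ij}$ are bounded functions of the latent vectors. This normalized sum is centred, with conditional variance $O\{(nd)^{-1}\}$. Therefore $\check m-\bar m=\Op(d^{-1})$.

The varimax criterion depends on the data only through the fourth moment tensor $m$, and it does so linearly. Let $m$ be close to the tensor of $Z_1$. By compactness and Condition~\ref{cond}, all maximizers are close to $\mathcal P(k)$. By the implicit function theorem, there is exactly one critical point $R(m)$ near $I_k$, and it is smooth in $m$. The maximizers are therefore the matrices $\Pi R(m)$, $\Pi\in\mathcal P(k)$. Only one of the resulting embeddings converges to $Z$ in $\|\cdot\|_{(2)}$, so with high probability
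\begin{equation}\label{eq:rot}
\Pi_Z\wh Z_i=R(\check m)\check Z_i,\qquad R(\check m)=R(\bar m)+\Op(d^{-1}),\qquad R(\bar m)=I_k+\Op(n^{-1/2}).
\end{equation}
The matrix $L=R(\bar m)(n^{-1}Z^\T Z)^{-1/2}=I_k+\Op(n^{-1/2})$ solves $n^{-1}\sum_jLZ_jZ_j^\T L^\T=I_k$ and $n^{-1}\sum_jg(LZ_j)=0$. Linearizing these equations and comparing with \eqref{eq:psi} gives $L=I_k+n^{-1}\sum_j\psi(Z_j)+\Op(n^{-1})$. With \eqref{eq:y} and \eqref{eq:rot}, this proves \eqref{eq:exp}.

Now assume \eqref{eq:exp}. By exchangeability, $\pr(d\|r_i\|>x)\le\pr(d\|r\|_{(2)}>b)+b^2/x^2$ for all $b,x>0$. So $r_i=\Op(d^{-1})$. The terms with $j=i$ in \eqref{eq:exp} are also $O(d^{-1})$. Given $(Z_i,Y_i)$, the vectors
\[
d^{-1/2}E_{ij}B^{-\T}Y_j+n^{-1}d^{1/2}\psi(Z_j)Z_i\qquad(j\ne i)
\]
are independent, identically distributed, centred and bounded by $Cd^{-1/2}$. Their two parts are uncorrelated, because $E_{ij}$ is centred given the latent vectors. Their covariances thus sum to $\Sigma(Z_i)+o(1)$. The Lindeberg theorem and dominated convergence give \eqref{eq:clt}.
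\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
In probability, $\bar D/d\to\Ex(Z_1^\T BY_2)\in(0,1]$. So $\bar D\log\bar D\in[10d,2d\log d]$ with high probability. Apply Lemma~\ref{lem:trim} and Proposition~\ref{prop:vmx}.
\end{proof}

\subsection{Neighbourhoods of high-degree vertices}

In this subsection $d\le\log n$. Fix $r=100$. A \emph{cluster} is a connected component of the subgraph induced by the vertices within distance $r$ of $H$. Write $A_T$ for the principal submatrix on a vertex set $T$. Let $\mu$ be the maximum of $\|A_T\|$ over clusters, with $\mu=0$ if there are none. A \emph{giant} is a vertex of degree greater than $0.6\sigma^2d^2$. Some statements assume
\begin{equation}\label{eq:near}
\sigma d\ge\{1-o(1)\}\gamma_n .
\end{equation}

\begin{lemma}\label{lem:cluster}
With high probability, every cluster $T$ has the following properties.
\begin{enumerate}
\item[(a)] The degrees of its hubs sum to at most $100\log n$, and $|T|\le Cd^r\log n$. It becomes a tree on deleting its loops and at most one other edge.
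\item[(b)] Under \eqref{eq:near}, it has at most one giant. If $T'$ is the set of its other vertices, then $\|A_{T'}\|\le0.9\sigma d+2$. If it has a giant $v$, then $\|A_T\|\le\max\{0.9\sigma d,(D_v+60d)^{1/2}\}+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $m_0=d^{-1/2}\log n$, so that $(Cd)^{m_0}=n^{o(1)}$. The expected number of sets of at most $m_0$ vertices that span more non-loop edges than vertices is at most $\sum_{m\le m_0}\binom Nm\binom{m^2}{m+1}\rho^{m+1}\le n^{-1+o(1)}$. Assume there are none.

The hubs of a cluster are linked to one another by paths in the cluster, in steps of length at most $2r+1$. Suppose their degrees sum to more than $100\log n$. Select hubs one at a time, each within one step of an earlier one, until the sum first exceeds this value. The selected set $J$ has at most $11\log n/d$ elements and lies in a subtree with $m\le m_0$ vertices. Edges among these $m$ vertices contribute at most $3m$ to the sum. So at least $99\log n$ edges join $J$ to vertices outside the subtree.

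For a given tree and subset $J$, this count is independent of the edges of the tree and has mean at most $11\log n$. It reaches $99\log n$ with probability at most $n^{-99}$. The expected number of subtrees with a marked subset is at most $\sum_{m\le m_0}\binom Nm m^{m-2}\rho^{m-1}2^m\le n^{1+o(1)}$. This proves the first claim.

Each vertex of $T$ is reached from its nearest hub in at most $r$ steps through non-hubs, which bounds $|T|$. Also $T$ has at most $10\log n/d$ hubs, so its diameter is $o(m_0)$. Two non-loop edges outside a breadth-first spanning tree, with the paths from their ends to the root, would form one of the excluded sets.

(b) Let $x=0.6\sigma^2d^2-3$. Given that a specified path is present, both its ends are giants with probability at most $(ed/x)^{2x}$. By \eqref{eq:near} and the calculation in Lemma~\ref{lem:deg}(d), this is at most $n^{-1.2+o(1)}$. The expected number of paths of length at most $m_0$ is at most $n^{1+o(1)}$. So no cluster has two giants.

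The loops and the extra edge contribute at most $2$ to the norms. Root the remaining tree at its giant, if it has one, and let $A_0$ be its adjacency matrix. For $t\ge0.9\sigma d$, Gaussian elimination of $tI-A_0$ from the leaves has pivots $t(1-\alpha_u)$, where
\[
\alpha_u=t^{-2}\sum_{w\text{ child of }u}(1-\alpha_w)^{-1}.
\]
Put $D_u^+=\max(D_u,10d)$. We claim that every non-giant $u$ has $\alpha_u\le3/4$ and $(1-\alpha_u)^{-1}\le1+5D_u^+/t^2$. If the children of a vertex $u$ satisfy the claim, then by (a) and \eqref{eq:near},
\begin{equation}\label{eq:pivot}
t^2\alpha_u\le D_u+5(10dD_u+100\log n)/t^2=D_u(1+50d/t^2)+o(d).
\end{equation}
For a non-giant this is at most $\{1+o(1)\}D_u^+$, and $D_u^+\le0.741t^2$. So $\alpha_u\le3/4$ and $(1-\alpha_u)^{-1}\le1+4\alpha_u$, which proves the claim by induction. If the root $v$ is a giant and $t^2\ge D_v+60d$, then \eqref{eq:pivot} gives $\alpha_v<1$ as well. When all pivots are positive, the largest eigenvalue is below $t$, and for a non-negative symmetric matrix this eigenvalue is the norm. Both bounds follow.
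\end{proof}

\begin{lemma}\label{lem:deloc}
Under \eqref{eq:near}, with high probability every eigenpair $(\lambda,x)$ of $A$ with $|\lambda|\ge\max(\sigma d/2,\ \mu+d^{-5})$ satisfies $\|x\|_{(8)}\le C\|x\|_{(2)}$.
\end{lemma}

\begin{proof}
We use a resolvent decay argument of Combes--Thomas type. A subscript that is a set denotes restriction to that set. By \eqref{eq:near}, $\log n\le d^3$, so $\Delta\le10d^3$ and clusters have $|T|\le Cd^{r+3}$. The eigenvalue equation outside $H$, with Lemma~\ref{lem:trim} and \eqref{eq:PQ}, gives
\[
|\lambda|\|x_{H^c}\|_{(8)}\le Cd\|x\|_{(2)}+Cd^{7/8}\|x_{H^c}\|_{(8)}+\Delta\|x_H\|_{(8)}.
\]
Hence
\begin{equation}\label{eq:absorb}
\|x\|_{(8)}\le C\|x\|_{(2)}+Cd^2\|x_H\|_{(8)} .
\end{equation}

On a cluster $T$ we have $(\lambda I-A_T)x_T=f$, where $f_i=\sum_{j\notin T}A_{ij}x_j$ vanishes unless $i$ is at distance exactly $r$ from $H$. The vector $w=\sum_{j=0}^{r-2}\lambda^{-j-1}(A^\circ_T)^jf$ is supported at distance at least two from $H$. Therefore $A_Tw=A_T^\circ w$, and
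\[
(\lambda I-A_T)(x_T-w)=(A^\circ_T/\lambda)^{r-1}f .
\]
Now $\|A_T^\circ\|\le\|A^\circ-P\|+\rho|T|\le Cd^{1/2}$, $\|(\lambda I-A_T)^{-1}\|\le d^5$, and $w$ vanishes on $H$. With unnormalized $\ell_8$ norms,
\[
\|x_{H\cap T}\|_{\ell_8}\le\|x_T-w\|\le Cd^{5-(r-1)/2}|T|^{3/8}\|f\|_{\ell_8}\le Cd^{(53-r)/8}\|f\|_{\ell_8}.
\]
Sum the eighth powers over the clusters, which are disjoint, and use $|f_i|\le\sum_jA_{ij}|x_j|$. This gives $\|x_H\|_{(8)}\le Cd^{(53-r)/8}\Delta\|x\|_{(8)}\le Cd^{-23/8}\|x\|_{(8)}$. The last term of \eqref{eq:absorb} can thus be absorbed into the left side.
\end{proof}

Let $\mathcal F$ be the event that $\|Aw\|\ge s^\circ+d^{-5}$ for some unit vector $w$ with at most $n^{1/10}$ non-zero entries.

\begin{lemma}\label{lem:fail}
For Algorithm~1, $1_{\mathcal F}\,s_k(n^{-1}\wh Z^\T Z)\to0$ in probability.
\end{lemma}

\begin{proof}
Work on $\mathcal F$ and on the events of Lemmas~\ref{lem:deg}(a) and~\ref{lem:trim}. Let $(\lambda_a,u_a)$ and $(\lambda_b^\circ,u_b^\circ)$ be the unit eigenpairs of $A$ and $A^\circ$, in order of decreasing modulus. The interval $[s^\circ,s^\circ+d^{-5}]$ contains an interval $(x,y)$ of length $d^{-5}/K$ that contains no $|\lambda_b^\circ|$. Let $j<K$ be the number of $b$ with $|\lambda_b^\circ|\ge y$.

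A vector $f$ in the span of $u_1^\circ,\dots,u_j^\circ$ vanishes on $H$, so $\|Af\|\ge\|A^\circ f\|\ge y\|f\|$. By Lemma~\ref{lem:trim}, its entries are at most $Cn^{-3/8}\|f\|$ in modulus. The vector $w$ has $\|Aw\|\ge y$, and the $\ell_1$ norms of $w$ and $A^2w$ are at most $Cn^{1/20}\log^2n$. So $|w^\T f|+|w^\T A^2f|\le n^{-0.3}\|f\|$. The min--max principle, applied to the span of $w,u_1^\circ,\dots,u_j^\circ$, gives $|\lambda_{j+1}|\ge y-n^{-1/4}$.

For $b\le K$ we have $|(\lambda_a-\lambda_b^\circ)u_a^\T u_b^\circ|=|u_a^\T Su_b^\circ|\le Ce^{-d}$. It follows that
\[
|u_a^\T u_b^\circ|\le Cd^5e^{-d}\qquad\text{if }|\lambda_a|\ge|\lambda_{j+1}|\text{ and }j<b\le K .
\]
Let $U^\circ$ be the analogue of $\wh U$ for $A^\circ$. In the undirected model, $\wh U^\T U^\circ$ thus has a $(j+1)\times(k-j)$ block that is $o(1)$. In the directed model $j$ is even, and adding the eigenvectors $(u,\pm v)/\surd2$ gives the same statement with $j/2$ in place of $j$. A $k\times k$ matrix with a zero block whose dimensions sum to $k+1$ is singular. So $s_k(\wh U^\T U^\circ)=o(1)$. By Proposition~\ref{prop:lin}, $U^\circ$ is within $o_{\mathrm P}(1)$ of $n^{-1/2}Z$ up to an orthogonal factor, and the lemma follows.
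\end{proof}

The next lemma closes the gap between the previous two.

\begin{lemma}\label{lem:tie}
If $\pr(\mathcal F)\to0$, then \eqref{eq:near} holds and $\mu\le s^\circ-d^{-5}$ with high probability.
\end{lemma}

\begin{proof}
\emph{Step 1: neighbours of the largest hubs.} Put $t=\lceil\sigma^2d^2+d^{3/2}\rceil$ and $q=\lfloor(\sigma^2d^2-d^{3/2})/2\rfloor$. Coordinate vectors show that $\Delta^{1/2}<s^\circ+d^{-5}$ outside $\mathcal F$. By \eqref{eq:s0}, $\Delta<t$ with high probability. Lemma~\ref{lem:deg}(c,d), applied along subsequences, then gives \eqref{eq:near} and $n(c_0d/t)^t=O(1)$.

Call $i$ \emph{weak} if $\|X_i\|\le\beta$, where $\beta>0$ is a small constant. For every $v$, the sum of $P_{vi}$ over weak $i$ is at most $C\beta d$. The expected number of vertices with at least $2q$ neighbours, of which at least $q$ are weak, is at most
\[
N\frac{(C\beta d)^qd^q}{(q!)^2}\le N\Bigl(\frac{c_0d}t\Bigr)^t(C\beta)^q\Bigl(\frac t{c_0d}\Bigr)^{t-2q}\le(C\beta)^q\exp\{O(d^{3/2}\log d)\},
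\]
with $C$ independent of $\beta$. Fix $\beta$ so that this tends to zero.

Fix the latent vectors. Call a graph \emph{regular} if it has no such vertex, satisfies the conclusions of Lemma~\ref{lem:deg}(a), Lemma~\ref{lem:trim} for $A^\circ$ and Lemma~\ref{lem:cluster}, and has $|s^\circ-\sigma d|\le d^{1/4}$. Let $\mathcal B$ be the set of regular graphs outside $\mathcal F$ with $\mu>s^\circ-d^{-5}$. The graph is regular with high probability, so it suffices to prove $\pr(\mathcal B)\le C\pr(\mathcal F)$.

\emph{Step 2: adding an edge.} For each $A\in\mathcal B$ fix a cluster $T$ with $\|A_T\|=\mu$, and let $w\ge0$ be its unit Perron vector. Since $A\notin\mathcal F$, we have $|\mu-s^\circ|<d^{-5}$. By Lemma~\ref{lem:cluster}(b), $T$ has a unique giant $v$, and $2q\le D_v<t$. Removing the coordinate $v$ from $w^\T Aw$ gives $\mu\le0.9\sigma d+2+2\mu w_v^2$, so $w_v\ge c$. Every neighbour $i$ of $v$ therefore has $w_i\ge w_v/\mu\ge c/d$.

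Call $(i,j)$ \emph{admissible} for $A$ if $i$ and $j$ are distinct non-adjacent non-hubs, and $i$ is a neighbour of $v$ that is not weak. There are at least $q-10\log n/d\ge cd^2$ choices of $i$. For each one, \eqref{eq:deg} shows that the sum of $P_{ij}$ over the permitted $j$ is at least $cd-\rho(|H|+10d+1)$. Thus
\begin{equation}\label{eq:forward}
\sum_{(i,j)\text{ admissible}}P_{ij}\ge cd^3 .
\end{equation}
If a graph $A''$ contains the edges of $A_T$ and an admissible edge $ij$, then $A''w\ge\mu w+w_ie_j$ entrywise. Hence
\begin{equation}\label{eq:gain}
\|A''w\|\ge(\mu^2+w_i^2)^{1/2}\ge s^\circ(A)+cd^{-3}.
\end{equation}

Let $A'=A+ij$ be $A$ with this edge added. The matrix $(A')^\circ-A^\circ$ has $O(d)$ non-zero entries, all of modulus one. Its norm is $O(d^{1/2})$. On the leading $K$-dimensional eigenspace of $A^\circ$ its norm is $O(dn^{-3/8})$, by Lemma~\ref{lem:trim}. Up to an error of the latter order it therefore acts only on the orthogonal complement, where $A^\circ$ has norm $O(d^{1/2})$. Weyl's inequality gives
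\begin{equation}\label{eq:stable}
|s^\circ(A')-s^\circ(A)|\le n^{-1/3}.
\end{equation}
By \eqref{eq:gain} and \eqref{eq:stable}, $A'\in\mathcal F$.

\emph{Step 3: counting preimages.} Suppose $A'=A_1+i_1j_1=A_2+i_2j_2$, with $A_1,A_2\in\mathcal B$ and admissible edges. Let $T_1,T_2$ be the chosen clusters and $v_1,v_2$ their giants. We show that $v_1=v_2$.

If not, then $A_1\ne A_2$, so the two edges differ. Their ends have degree at most $10d+1$ in $A'$, so none is $v_1$. Thus $v_1$ is a giant of $A_2$, and is adjacent there to $i_1$. Since $v_2$ is the only giant in $T_2$, it follows that $i_1\notin T_2$. So $A_1$ contains the edges of $A_2$ inside $T_2$, and also the edge $i_2j_2$. Applying \eqref{eq:gain} to $A_2$, and \eqref{eq:stable} to both graphs, gives $A_1\in\mathcal F$. This contradicts $A_1\in\mathcal B$.

Hence $A'$ determines $v$, and arises from at most $t(10d+1)\le Cd^3$ triples $(A,i,j)$. Write $\pr(A)$ for the probability of the graph $A$. Independence of the edges gives $\pr(A+ij)\ge P_{ij}\pr(A)$. By \eqref{eq:forward},
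\[
cd^3\pr(\mathcal B)\le\sum_{A\in\mathcal B}\ \sum_{(i,j)\text{ admissible}}\pr(A+ij)\le Cd^3\pr(\mathcal F).\qedhere
\]
\end{proof}

\subsection{The sparsity threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:vmx} shows that (iii) implies (ii), and (ii) implies (i) with $W_n=\Pi_Z$. For the rest we may treat the indices with $d>\log n$ and those with $d\le\log n$ separately. In the first case Lemma~\ref{lem:deg}(a) gives $A=A^\circ$ with high probability, and $\sigma d-\Delta^{1/2}\to\infty$. Then (iii) follows from Lemma~\ref{lem:trim} and Proposition~\ref{prop:vmx}. So let $d\le\log n$.

Setting rows and columns to zero cannot increase singular values, so $s_K(A)\ge s^\circ$. By Lemma~\ref{lem:deloc} and Proposition~\ref{prop:vmx}, statement (iii) therefore follows from
\begin{equation}\label{eq:suff}
\eqref{eq:near}\quad\text{together with}\quad\pr(\mu\le s^\circ-d^{-5})\to1 .
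\end{equation}

Assume (i), and put $\Gamma=n^{-1}\wh Z^\T Z$. Then $\wh Z_1^\T\wh Z_2-Z_1^\T Z_2\to0$ in probability. Since $\sum_{i,j}(\wh Z_i^\T\wh Z_j)^2=kn^2$, exchangeability shows that $\wh Z_1^\T\wh Z_2$ has a bounded second moment. Hence
\[
\Ex\operatorname{tr}(\Gamma^\T\Gamma)=\Ex\{(\wh Z_1^\T\wh Z_2)(Z_1^\T Z_2)\}+O(n^{-1})\longrightarrow\Ex\{(Z_1^\T Z_2)^2\}=k .
\]
Also $\|\Gamma\|^2\le\|n^{-1}Z^\T Z\|$, which is bounded and tends to one. It follows that $s_k(\Gamma)\to1$ in probability. Lemma~\ref{lem:fail} gives $\pr(\mathcal F)\to0$, and Lemma~\ref{lem:tie} gives \eqref{eq:suff}. This proves the equivalence.

If $\sigma d-\Delta^{1/2}\to\infty$, then \eqref{eq:near} holds by Lemma~\ref{lem:deg}(d), and $\sigma d-\mu\to\infty$ by Lemma~\ref{lem:cluster}(b). With \eqref{eq:s0}, this gives \eqref{eq:suff}. If $\sigma d-\Delta^{1/2}\to-\infty$, then \eqref{eq:s0} and the coordinate vector of a vertex of maximum degree show that $\pr(\mathcal F)\to1$. By Lemma~\ref{lem:fail}, $s_k(\Gamma)\to0$, so (i) fails. The last sentence of the theorem follows from Lemma~\ref{lem:deg}(d).
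\end{proof}

\subsection{Uniform row-wise error}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
\emph{Upper bound.} We combine \eqref{eq:rot} with the leave-one-out argument of Abbe et al.\ (2020). With high probability $A=A^\circ$ and $\|E\|\le Cd^{1/2}$. Use the notation of Proposition~\ref{prop:lin}, and put $b=\|\wh X\|_{(\infty)}$. Let $E^{(i)}$ be $E$ with row and column $i$ set to zero. Let $\wh Q$ and $Q^{(i)}$ project onto the leading $K$ eigenvectors of $A$ and $P+E^{(i)}$.

Row $i$ of $(E-E^{(i)})\wh X$ has norm at most $11db$, and the other rows together have norm at most $Cd^{1/2}b$. The spectral gap is of order $d$, so the Davis--Kahan theorem gives $\|(\wh Q-Q^{(i)})X\|\le Cb$. Since $\wh QX=\wh XG^\T$, we have $\|Q^{(i)}X\|_{(\infty)}\le Cb$. The matrix $Q^{(i)}X$ is independent of row $i$ of $E$. Bernstein's inequality and a union bound therefore give, for all $i$,
\[
\|(E\wh XG^\T)_i\|\le\|(EQ^{(i)}X)_i\|+Cb\|E\|\le Cb(d\log n)^{1/2}.
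\]
In \eqref{eq:split} we now have $V=E\wh X$, so $\|F\|_{(\infty)}\le Cb(\log n/d)^{1/2}$. As $b\le C+\|F\|_{(\infty)}$, this forces $b\le C$. The remaining errors, from $G-W$, from $\bar Z-Z$ and from the rotation in \eqref{eq:rot}, are $\Op(d^{-1}+n^{-1/2})$ uniformly over the rows. They are of smaller order than $(\log n/d)^{1/2}$. The same holds for $\wh Y$.

\emph{Lower bound.} Return to the original $n\times n$ matrices, absorb the signed permutations into $\wh Z$ and $\wh Y$, and work on $\{\delta_n\le1\}$. We have $A\wh Y=\wh Z\wh M$, where
\[
\wh M=n^{-1}\wh Z^\T A\wh Y=n^{-1}Z^\T AY+O(\bar D\delta_n)=dB+\Op(d^{1/2})+O(\bar D\delta_n).
\]
Also $(PY)_i=dB^\T Z_i+\Op(d^{1/2})$ uniformly in $i$, and $\bar D\le2d$ with high probability. Uniformly over the rows with $D_i\le10d$, it follows that
\begin{equation}\label{eq:low}
\|(EY)_i\|\le Cd\delta_n+\Op(d^{1/2}).
\end{equation}

Put $p=Z_1^\T BY_2$, and choose $a$ with $\Ex\{p(1-p)Y_{2a}^2\}>0$. The conditional variances $v_i$ of $(EY)_{ia}$ are at most $Cd$, and by the law of large numbers their sum is at least $cnd$. So at least $cn$ of them exceed $cd$, for a smaller $c$.

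We use Kolmogorov's lower exponential inequality (Ledoux \& Talagrand, 1991, Lemma~8.1). There are absolute constants $c_1,C_1>0$ such that a sum of independent centred variables bounded by $h$, with total variance $v$, exceeds $x$ with probability at least $e^{-x^2/v}$ whenever $C_1v^{1/2}\le x\le c_1v/h$. Let $\ell=\min(d,\log n)$, and fix a small $\epsilon>0$. For each row with $v_i\ge cd$,
\[
\pr\{(EY)_{ia}>\epsilon(\ell v_i)^{1/2},\ D_i\le10d\}\ge e^{-\epsilon^2\ell}-e^{-10d}\ge n^{-\epsilon^2}/2 .
\]
By Lemma~\ref{lem:deg}(b), one of these events occurs with high probability. Since $\ell\to\infty$, \eqref{eq:low} then gives $\delta_n\ge c(\ell/d)^{1/2}$.
\end{proof}

\end{document}
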